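\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Entropy and cyclicity in harmonic Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two known necessary conditions for cyclicity in the harmonic
Dirichlet space, and in its weighted versions, are not sufficient, and we determine
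the H\"older and Sobolev classes in which they are. For arbitrary bounded functions,
Szeg\H{o}'s condition has to be replaced by an entropy condition on the modulus.
This yields a characterization of the bounded functions that have a cyclic power.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the shift operator on Dirichlet spaces of the unit circle $\TT$.
We identify $\TT$ with $\RR/\ZZ$ via $\zeta=e^{2\pi ix}$, so that $|\TT|=1$, and
$|x-y|$ denotes distance in $\RR/\ZZ$. For $0<s<1$ and $A\subset\TT$, put
$$
\cE_s(f,A):=\iint_{A\times A}\frac{|f(x)-f(y)|^2}{|x-y|^{1+2s}}\,dx\,dy,
\qquad \cE_s(f):=\cE_s(f,\TT).
$$
Let $W^s$ be the Hilbert space of functions $f$ with
$$
\|f\|_s^2:=\|f\|_{L^2}^2+\cE_s(f)\asymp\sum_{k\in\ZZ}(1+|k|)^{2s}|\widehat f(k)|^2<\infty.
$$
From now on $0<s\le1/2$. Then $W^{1/2}$ is the \emph{harmonic Dirichlet space}
$\cD(\TT)$, and $W^s$ is its weighted version $\cD_\alpha(\TT)$, where $\alpha=1-2s$.

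Write $[f]_\NN$ and $[f]_\ZZ$ for the closed spans in $W^s$ of the functions $\zeta^kf$,
with $k\ge0$ and $k\in\ZZ$ respectively. The function $f$ is \emph{cyclic} if
$[f]_\NN=W^s$. It is \emph{$2$-invariant} if $[f]_\NN=[f]_\ZZ$, and
\emph{$1$-invariant} otherwise. The problem of identifying the cyclic functions was
taken up by Abakumov, El-Fallah, Kellay and Ransford \cite{AEKR}.

One half of this problem is understood. A Borel set has \emph{capacity zero} if it
carries no probability measure $\mu$ whose energy $\sum_k(1+|k|)^{-2s}|\widehat\mu(k)|^2$
is finite. Let $Z(f)$ be the set where the Poisson integral $P[f]$ has radial limit zero.

\begin{thm}\label{T:cap}
Let $f\in W^s$, and assume that $s=1/2$ or that $f$ is continuous.
Then $[f]_\ZZ=W^s$ if and only if $Z(f)$ has capacity zero.
\end{thm}

For $s=1/2$ this is due to Richter, Ross and Sundberg \cite{RRS}. For continuous $f$
it is classical, and the argument is recalled in \S\ref{S:completion}.

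It remains to decide which functions are $2$-invariant. By Szeg\H{o}'s theorem in $L^2$,
a necessary condition is
\begin{equation}\label{E:Szego}
\int_\TT\log|f|\,dx=-\infty.
\end{equation}
Our main result uses a refinement of \eqref{E:Szego}. By a \emph{partition} we mean a
finite partition $\cP$ of $\TT$ into dyadic arcs of length at most $1/2$.
Let $\av{u}{I}$ denote the mean of $u$ over $I$. For bounded $f$ and $\eta\ge0$, define
$$
\Lambda_\eta(f):=\inf_{\cP}\sum_{I\in\cP}|I|\log\frac{\av{|f|}{I}}{|I|^\eta},
\qquad
\delta(f):=\inf\{\eta\ge0:\Lambda_\eta(f)>-\infty\}\in[0,\infty].
$$
By Jensen's inequality and Fatou's lemma, $\Lambda_0(f)=\int\log|f|$. Taking $\eta>0$
penalizes each partition by $\eta$ times its \emph{entropy}
$$
\kappa(\cP):=\sum_{I\in\cP}|I|\log(1/|I|).
$$
Thus $\Lambda_\eta(f)$ increases with $\eta$, and $\delta(f)>0$ implies \eqref{E:Szego}.

\begin{thm}\label{T:main}
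Let $f\in W^s\cap L^\infty$ and let $n$ be a positive integer.
\begin{itemize}
\item[(i)] If $n\ge2$ and $(n-1)\delta(f)>s$, then $f^n$ is $2$-invariant.
\item[(ii)] If $(n+1)\delta(f)<s$, then $f^n$ is $1$-invariant.
\end{itemize}
\end{thm}

For each $f$, this decides all but at most three values of $n$.
Together with Theorem~\ref{T:cap}, it gives the following characterization.

\begin{cor}\label{C:powers}
For $f\in\cD(\TT)\cap L^\infty$, the following are equivalent:
\begin{itemize}
\item $f^n$ is cyclic for some $n\ge1$,
\item $f^n$ is cyclic for all large $n$,
\item $\delta(f)>0$ and $Z(f)$ has logarithmic capacity zero.
\end{itemize}
\end{cor}

With a little regularity, Szeg\H{o}'s condition is the exact criterion.

\begin{thm}\label{T:regular}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $f\in\Lip_\beta$, where $s<\beta\le1$;
\item[(b)] $f\in W^t$, where $1/2<t<1$;
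\item[(c)] $f=g^2$, where $g\in\cD(\TT)$ and $|g|\in\Lip_\beta$ for some $\beta\in(0,1]$.
\end{itemize}
Then $f$ is $2$-invariant in $W^s$ if and only if \eqref{E:Szego} holds.
\end{thm}

In particular, in cases (a) and (b), $f$ is cyclic if and only if \eqref{E:Szego} holds
and $Z(f)$ has capacity zero. The next theorem shows that this fails at both endpoints,
$\beta=s$ and $t=1/2$.

\begin{thm}\label{T:examples}
\begin{itemize}
\item[(i)] There is a continuous function $f\ge0$ in $\cD(\TT)$, with a single zero and
satisfying \eqref{E:Szego}, such that every power $f^n$ is $1$-invariant in every $W^s$.
\item[(ii)] For each $s$, there is a function $f\in W^s\cap\Lip_s$, with a single zero,
$|f|\in C^\infty$ and $\delta(f)=\infty$, such that $f$ is cyclic in $W^s$ but
$\overline f$ is $1$-invariant.
\end{itemize}
\end{thm}

We do not obtain a criterion that applies to every individual $f\in W^s$.
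Part (ii) shows that no such criterion can be expressed in terms of $|f(x)|$ and
$|f(x)-f(y)|$, since these are the same for $f$ and $\overline f$. It also shows that
some gap in Theorem~\ref{T:main} is unavoidable. We do not decide whether $n\pm1$ is
optimal for each $n$. However, $\delta(f)$ can take any value
(Proposition~\ref{P:wells}), so the constant $s$ cannot be improved in either half of
that theorem.

The proofs are organized as follows. In \S\ref{S:Korenblum} we construct outer functions
with prescribed size and controlled derivative on each arc of a partition, and in
\S\ref{S:Dint} we estimate their products with $f^n$. Lower bounds are obtained in
\S\ref{S:minorants} from harmonic minorants. The examples are built in
\S\ref{S:examples}, and the theorems are deduced in \S\ref{S:completion}.

The closest earlier results are those of \cite{AEKR}. There it is shown that
$f\in\Lip_\beta$, $\beta>s$, is $2$-invariant if $Z(f)$ is not a Carleson set, which is a
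stronger assumption than \eqref{E:Szego}. Case (c) of Theorem~\ref{T:regular} is proved
there for $|g|\in C^{1+\epsilon}$. Before that, Makarov proved that \eqref{E:Szego}
characterizes the $2$-invariant functions of $C^\infty(\TT)$ \cite{Ma1}, but not those of
$C^k(\TT)$ \cite{Ma2}. The problem is distinct from the Brown--Shields conjecture for the
holomorphic Dirichlet space, recently disproved in \cite{CFG}, where $\log|f|$ is always
integrable.

Our method comes from El-Fallah, Kellay and Ransford \cite{EKR}. Lacking a Carleson
formula for weighted Dirichlet integrals, they split an outer function along a subset of
$\TT$, following Korenblum \cite{Ko1}, estimate the derivative of a factor pointwise, and
absorb the singularity in a power of the distance to the boundary of the subset.
We do this on all the arcs of a partition at once, with a maximal function in place of
their global constant. The index $\delta(f)$ and Lemma~\ref{L:minorant} are modelled on
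the work of Korenblum \cite{Ko2} and Seip \cite{Se} on zeros of functions of polynomial
growth.

The letter $C$ denotes constants that may depend on $s$, $n$ and other fixed data, but
never on a partition. We write $\widetilde u$ for the conjugate function of $u$.
We use freely that $\cE_s(\widetilde u)=\cE_s(u)$, that Lipschitz maps operate on $W^s$,
that $W^s\cap L^\infty$ is an algebra, and that a bounded sequence in $W^s$ which
converges in $L^2$ converges weakly in $W^s$.

\section{Korenblum's method on a partition}\label{S:Korenblum}

For an arc $I=[a,b)$, let $\chi_I(x):=(x-a)(b-x)/|I|^2$ on $I$, and $\chi_I:=0$ elsewhere.
This function has Lipschitz constant $1/|I|$, and
$$
\frac{\dist(x,\TT\setminus I)}{2|I|}\le\chi_I(x)\le\frac{\dist(x,\TT\setminus I)}{|I|},
\qquad \av{\log\chi_I}{I}=-2.
$$
This section is devoted to the following construction.

\begin{thm}\label{T:Korenblum}
Let $n\ge1$ and let $\cP$ be a partition. For each $I\in\cP$, let $c_I>0$, and let
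$\psi_I\ge0$ be a function vanishing off $I$ with $\av{\psi_I}{I}\le n$.
Then there is a bounded outer function $p$ such that
\begin{equation}\label{E:p0}
\log|p(0)|\ge\sum_{I\in\cP}|I|\log c_I-C\log\Bigl(2+\sum_{I\in\cP}|I|\,|\log c_I|\Bigr)
\end{equation}
and
\begin{equation}\label{E:pform}
p=\sum_{I\in\cP}c_I\,q_I\,\chi_I^n\,e^{-\psi_I-i\widetilde\psi_I}\quad\text{a.e.\ on }\TT,
\end{equation}
where $q_I$ vanishes off $I$ and has Lipschitz constant at most $C/|I|$ on $\TT$.
Here $C$ depends only on $n$.
\end{thm}

Let $\cM$ be the Hardy--Littlewood maximal operator, taken over all arcs containing a
point. We need Kolmogorov's inequality and the theorem of Coifman and Rochberg \cite{CR}.
These say that, for $u\in L^1(\TT)$ and with an absolute constant $C$,
\begin{equation}\label{E:CR}
\int_\TT(\cM u)^{1/2}\le C\|u\|_{L^1}^{1/2},
\qquad
\cM\bigl((\cM u)^{1/2}\bigr)\le C(\cM u)^{1/2}\quad\text{a.e.}
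\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Korenblum}]
Define $v:=\log c_I+(n+2)\log\chi_I-\psi_I$ on each $I\in\cP$. Set $H:=\cM(1+|v|)$, and
let $H_I\ge1$ be the essential infimum of $H$ on $I$. Put $u:=v-\log H_I$ on $I$, and let
$p$ be the outer function with boundary values $e^{u+i\widetilde u}$.
It is bounded because $u$ is bounded above.

By Jensen's inequality and \eqref{E:CR},
$$
\sum_I|I|\log H_I\le2\log\int_\TT H^{1/2}\le C+\log(1+\|v\|_{L^1}).
$$
Also $\int v\ge\sum|I|\log c_I-C$ and $\|v\|_{L^1}\le\sum|I|\,|\log c_I|+C$.
Since $\log|p(0)|=\int u$, this proves \eqref{E:p0}.

Next, $|u|\le|v|+H^{1/2}$, so \eqref{E:CR} gives $\cM u\le CH$ a.e.
Fix $I\in\cP$ and set $h:=u+\psi_I$. It follows that
\begin{equation}\label{E:means}
\av{|h|}{J}\le CH_I\quad\text{for every arc }J\supset I.
\end{equation}
On $I$ we have $h=A+(n+2)\log\chi_I$, where $A:=\log(c_I/H_I)$, and \eqref{E:means}
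shows that $|A|\le CH_I$. Let $x$ be an interior point of $I$, and write
$d:=\dist(x,\TT\setminus I)$. As $h$ is smooth near $x$,
$$
\widetilde h\,'(x)=\pi\,\text{p.v.}\!\int_\TT\frac{h(x)-h(y)}{\sin^2\pi(x-y)}\,dy.
$$
Where $|x-y|\le d/2$ we have $|h''(y)|\le C/d^2$, so this range contributes at most $C/d$.
In the remaining range, the term $h(x)$ contributes at most $C|h(x)|/d\le CH_I|I|/d^2$.
For the term $h(y)$, we treat separately the sets where $|x-y|\le|I|$ and where
$2^{k-1}|I|<|x-y|\le2^k|I|$. By \eqref{E:means}, it contributes at most
$$
\frac{CH_I|I|}{d^2}+\sum_{k\ge1}\frac{CH_I}{2^k|I|}.
$$
Altogether,
$$
|\widetilde h\,'(x)|\le\frac{CH_I|I|}{d^2}\le\frac{CH_I}{|I|\,\chi_I(x)^2}.
$$
Hence $q_I:=H_I^{-1}\chi_I^2e^{i\widetilde h}$ is continuous on $\TT$, vanishes off $I$,
and satisfies $|q_I'|\le C/|I|$ inside $I$. Finally,
$p=e^{h+i\widetilde h}e^{-\psi_I-i\widetilde\psi_I}$, which is \eqref{E:pform} on $I$.
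\end{proof}

\section{Estimates for localized Dirichlet integrals}\label{S:Dint}

For an arc $I$, we write
$$
\|f\|_I^2:=|I|^{-2s}\int_I|f|^2\,dx+\cE_s(f,I).
$$
All our sufficient conditions rest on the next estimate, in which $0^0:=1$.

\begin{thm}\label{T:upper}
Let $f\in W^s\cap L^\infty$, let $n\ge1$, let $\cP$ be a partition, and let $c_I>0$ for
$I\in\cP$. Then there exists $p\in H^\infty\cap W^s$ satisfying \eqref{E:p0} and
\begin{equation}\label{E:upper}
\|pf^n\|_s^2\le C\sum_{I\in\cP}c_I^2\,\av{|f|}{I}^{2n-2}\,\|f\|_I^2 .
\end{equation}
\end{thm}

\begin{lem}\label{L:local}
\begin{itemize}
\item[(i)] If $\phi$ vanishes off an arc $I$ and has Lipschitz constant at most $1/|I|$
on $\TT$, then $\|\phi g\|_s\le C\|g\|_I$.
\item[(ii)] If the functions $g_j$ vanish off pairwise disjoint sets, then
$\|\sum_jg_j\|_s^2\le2\sum_j\|g_j\|_s^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $|\phi|\le1$, which takes care of the $L^2$ norm. For $x\in I$ and $y\in\TT$,
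$$
|(\phi g)(x)-(\phi g)(y)|\le|g(x)|\min\{1,|x-y|/|I|\}+1_I(y)|g(x)-g(y)|.
$$
The result now follows from the elementary bound
\begin{equation}\label{E:kernel}
\int_\TT\frac{\min\{1,|x-y|/r\}^2}{|x-y|^{1+2s}}\,dy\le Cr^{-2s}\qquad(r>0).
\end{equation}

(ii) For each pair $x,y$, at most two of the differences $g_j(x)-g_j(y)$ are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Put $\lambda_I:=\av{|f|}{I}$ and $f_I:=\chi_If/\lambda_I$, with $f_I:=0$ if $\lambda_I=0$.
By Lemma~\ref{L:local}(i), $\lambda_I\|f_I\|_s\le C\|f\|_I$. The function
$$
\psi_I:=n\log(1+|f_I|)
$$
satisfies $\av{\psi_I}{I}\le n$ and
$\cE_s(\widetilde\psi_I)=\cE_s(\psi_I)\le n^2\cE_s(f_I)$.
Let $p$ be given by Theorem~\ref{T:Korenblum}. Formula \eqref{E:pform} shows that
$p\in W^s$, and that
$$
pf^n=\sum_{I\in\cP}c_I\lambda_I^nq_Ig_I,
\qquad\text{where}\quad
g_I:=\Bigl(\frac{f_I}{1+|f_I|}\Bigr)^ne^{-i\widetilde\psi_I}.
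$$
Both factors of $g_I$ have modulus at most $1$, and they are Lipschitz functions of $f_I$
and $\widetilde\psi_I$ respectively. Since also $|g_I|\le|f_I|$, we get
$\lambda_I\|g_I\|_I\le C\|f\|_I$. The two parts of Lemma~\ref{L:local} now yield
\eqref{E:upper}.
\end{proof}

\section{Harmonic minorants}\label{S:minorants}

We turn to an estimate in the opposite direction.

\begin{thm}\label{T:lower}
Let $f\in W^s\cap L^\infty$ and $n\ge1$. Suppose that $\Lambda_\eta(f)>-\infty$ for some
$\eta\ge0$ with $(n+1)\eta<s$. Then $|p(0)|\le C\|pf^n\|_s$ for all polynomials $p$.
\end{thm}

The superharmonic function $\log P[|f|]$ has a harmonic minorant on the unit disk $\DD$
precisely when $\log|f|\in L^1$. The next lemma extends one half of this fact to $\eta>0$.

\begin{lem}\label{L:minorant}
Let $w\ge0$ be bounded, with $\Lambda_\eta(w)>-\infty$. Then there is a harmonic function
$U$ on $\DD$ such that
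$$
P[w](z)\ge e^{U(z)}(1-|z|)^\eta\qquad(z\in\DD).
$$
\end{lem}

\begin{proof}
All dyadic arcs in this proof have length at most $1/2$. The hypothesis implies that
$\varphi(J):=|J|\log(\av{w}{J}/|J|^\eta)$ is finite for each of them.
Fix $k\ge1$. For a dyadic arc $J$ with $|J|\ge2^{-k}$, let $\ell(J)$ be the minimum of
$\sum\varphi(I)$ over all decompositions of $J$ into dyadic arcs $I$ of length at least
$2^{-k}$. Then $\ell(J)\le\varphi(J)$, and $\ell(J)\le\ell(J')+\ell(J'')$ if
$|J|>2^{-k}$ and $J',J''$ are the halves of $J$.

Assign the mass $\ell(J)$ to each of the two dyadic half-circles $J$. By the last
inequality, a real mass at most $\ell(J)$ on an arc $J$ can be divided between its halves
so that they receive at most $\ell(J')$ and $\ell(J'')$. Continuing down to length
$2^{-k}$, we obtain a real function $u_k$, constant on the dyadic arcs of that length,
such that $\int_\TT u_k\ge\Lambda_\eta(w)$ and $\int_Ju_k\le\varphi(J)$ when
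$|J|\ge2^{-k}$. Let $w_k$ be obtained by averaging $w$ over the same arcs. Then
$$
\av{u_k}{J}\le\log\av{w_k}{J}+\eta\log(1/|J|)
$$
for all dyadic arcs $J$, including those shorter than $2^{-k}$.

An arbitrary arc $I$ is, up to a null set, the union of its maximal dyadic subarcs $J$.
There are at most two of each length, so $\sum|J|\log(|I|/|J|)\le C|I|$.
By the concavity of the logarithm,
$$
\av{u_k}{I}\le\log\av{w_k}{I}+\eta\log(1/|I|)+C.
$$
The Poisson kernel $P_z$ is symmetric and decreasing about its maximum. Therefore
$P_z=\int|I|^{-1}1_I\,d\nu(I)$ for a probability measure $\nu$ on a family of concentric
arcs, and $\int|I|^{-1}d\nu(I)=\max P_z\le2/(1-|z|)$. Integrating with respect to $\nu$
and applying Jensen's inequality to both logarithms, we find that
$$
P[u_k](z)\le\log P[w_k](z)+\eta\log\frac1{1-|z|}+C.
$$
The harmonic functions $P[u_k]$ are thus locally uniformly bounded above, and they are
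bounded below at the origin. By Harnack's inequality, a subsequence converges locally
uniformly. Since $P[w_k]\to P[w]$, we may take $U$ to be the limit minus $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
We may assume that $w:=|f|\le1$. Put $\gamma:=(n+1)\eta<s$. By the lemma, there is a
zero-free holomorphic function $F$ on $\DD$ with
\begin{equation}\label{E:F}
|F(z)|\le P[w](z)^{n+1}(1-|z|)^{-\gamma}.
\end{equation}
For a function $G$ on $\DD$, write $G_r(\zeta):=G(r\zeta)$. Parseval's formula shows that,
for $h\in W^s$,
\begin{equation}\label{E:rates}
\|P[h]_r-h\|_{L^2}\le C(1-r)^s\|h\|_s,
\qquad
\|(\nabla P[h])_r\|_{L^2}\le C(1-r)^{s-1}\|h\|_s.
\end{equation}

Let $p$ be a polynomial, set $g:=pf^n$, and define
$$
\Phi:=\frac{P[g]\,\overline{P[f]}^{\,n}}{P[w]^{2n}},
\qquad
m(r):=\int_\TT(F\Phi)_r\,dx\quad(0\le r<1).
$$
Since $|P[f]|\le P[w]\le1$, we have $|m(0)|\le\|g\|_s$ and
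$$
P[w]^{n+1}|\nabla\Phi|\le|\nabla P[g]|+C|P[g]|\bigl(|\nabla P[f]|+|\nabla P[w]|\bigr).
$$
In polar coordinates $\partial_r=2\overline\zeta\,\overline\partial+(ir)^{-1}\partial_\theta$,
so $m'(r)=2\int\overline\zeta\,(F\,\overline\partial\Phi)_r\,dx$.
By \eqref{E:F}, \eqref{E:rates} and the Cauchy--Schwarz inequality,
$|m'(r)|\le C(1-r)^{s-\gamma-1}\|g\|_s$. As $\gamma<s$, it follows that
\begin{equation}\label{E:m}
|m(r)|\le C\|g\|_s\qquad(0\le r<1),
\end{equation}
with $C$ independent of $p$.

It remains to identify the limit of $m(r)$. From the identity
$$
\Phi-p=\bigl(P[g]-pP[f]^n\bigr)\frac{\overline{P[f]}^{\,n}}{P[w]^{2n}}
-p\Bigl(1-\frac{|P[f]|^{2n}}{P[w]^{2n}}\Bigr)
$$
we get
$$
P[w]^{n+1}|\Phi-p|\le\bigl|P[g]-pP[f]^n\bigr|+2n|p|\bigl(P[w]-|P[f]|\bigr).
$$
Since $g=pf^n$ and $w=|f|$ on $\TT$, the first estimate in \eqref{E:rates} shows that the
mean of the right-hand side over $|z|=r$ is $O((1-r)^s)$. By \eqref{E:F}, therefore,
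$$
m(r)-F(0)p(0)=\int_\TT\bigl(F(\Phi-p)\bigr)_r\,dx\to0\qquad(r\to1).
$$
As $F(0)\ne0$, the theorem follows from \eqref{E:m}.
\end{proof}

\section{Two constructions}\label{S:examples}

Szeg\H{o}'s criterion can fail for two different reasons. The first is that the divergence
of the logarithmic integral may come from many narrow wells, which a partition can isolate
only at a high cost in entropy.

\begin{prop}\label{P:wells}
For each $d\in[0,\infty)$, there is a continuous function $f\ge0$ in $\cD(\TT)$, with a
single zero and satisfying \eqref{E:Szego}, such that $\delta(f)=d$.
\end{prop}

\begin{proof}
For $j\ge2$, put $a_j:=d+1/j$, and cut $I_j:=[2^{-j},2^{1-j})$ into dyadic arcs $Q$ of
length $2^{-2^j}$, which we call cells. Note that
\begin{equation}\label{E:cells}
\sum_{Q\subset I_j}|Q|\log(1/|Q|)=\log2.
\end{equation}
Given a cell $Q\subset I_j$, let $R$ be a dyadic arc of small length $r$ starting at the
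midpoint of $Q$, and consider the logarithmic cut-off
$$
\theta(x):=\min\Bigl\{1,\ \frac{2\log(1+\dist(x,R)/r)}{\log(1/r)}\Bigr\}.
$$
The same formula defines an extension of $\theta$ to a half-plane with Dirichlet integral
$O(1/\log(1/r))$, so $\cE_{1/2}(\theta)\to0$ as $r\to0$. By concavity,
$\theta\ge\min\{1,\dist(\cdot,R)/\sqrt r\}$. We can therefore fix $r$ so small that
$\theta=1$ outside the middle half of $Q$, that $\cE_{1/2}(\theta)\le|Q|$, and that
$\int_{Q\setminus R}\log(1/\theta)\le|Q|$. On $Q$, set $h:=\max\{\theta,\epsilon\}$, where
$\epsilon$ is defined by
$$
|R|\log(1/\epsilon)=a_j|Q|\log(1/|Q|).
$$
Outside the cells, set $h:=1$. By Lemma~\ref{L:local}(ii), $1-h\in\cD(\TT)$.
Let $f:=f_0h$, where $f_0(x):=|\sin\pi x|$. Then $f$ is continuous, belongs to $\cD(\TT)$,
and vanishes only at $x=0$. It satisfies \eqref{E:Szego}, by \eqref{E:cells} and because
$\sum a_j=\infty$.

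Let $\eta>d$, and consider the sum defining $\Lambda_\eta(f)$ for a partition $\cP$.
If a cell $Q\subset I_j$ is a union of members of $\cP$, then by Jensen's inequality these
members contribute at least
$$
\int_Q\log f+\eta|Q|\log\frac1{|Q|}
\ge\int_Q\log f_0-|Q|+(\eta-a_j)|Q|\log\frac1{|Q|}.
$$
Any other member $I$ of $\cP$ contains every cell that it meets. On each cell, $f_0$ varies
by a factor of at most $2$, and $h=1$ on half of the cell. Hence
$\av{f}{I}\ge\av{f_0}{I}/4$, and $I$ contributes at least $\int_I\log(f_0/4)$.
Using \eqref{E:cells}, we obtain
$$
\Lambda_\eta(f)\ge\int_\TT\log(f_0/4)-\log2\sum_j(a_j-\eta)^+>-\infty.
$$

Now let $0\le\eta<d$. For $2\le j\le N$, split each cell $Q\subset I_j$ into $R$ and the
maximal dyadic subarcs of $Q\setminus R$, of which there is at most one of each length.
Since $f\le\epsilon$ on $R$ and $f\le1$ everywhere, these arcs contribute at most
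$(\eta-a_j)|Q|\log(1/|Q|)+C|Q|$. Completing the partition with $[0,2^{-N})$ and $[1/2,1)$,
we get $\Lambda_\eta(f)\le C-(N-1)(d-\eta)\log2$ for every $N$.
Thus $\Lambda_\eta(f)=-\infty$, and so $\delta(f)=d$.
\end{proof}

The second reason lies in the argument of the function. Multiplication by a holomorphic
function can undo rapid winding in one direction, but not in the other.

\begin{prop}\label{P:Blaschke}
Let $w\ge0$ be a Lipschitz function on $\TT$ which is positive a.e. Then there is a
Blaschke product $B$ such that:
\begin{itemize}
\item $Bw$ and $\overline Bw$ belong to $W^s\cap\Lip_s$,
\item $w\in[\overline Bw]_\NN$,
\item $\|p\|_{L^2}\le C\|pBw\|_s$ for all polynomials $p$.
\end{itemize}
\end{prop}

\begin{proof}
After multiplying $w$ by a constant, we may assume that its supremum and its Lipschitz
constant are at most $\epsilon$, where $\epsilon>0$ will be chosen small.
In this proof, $C$ depends only on $s$. For small $\epsilon$, the supremum and the
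Lipschitz constant of $\rho:=w^{1/s}$ are at most $1/10$. The maximal dyadic arcs $I$ with
$|I|\le\inf_I\rho$ then partition $\{w>0\}$, and $|I|\le\rho\le3|I|$ on each of them.
All sums below run over these arcs.

Let $x_I$ be the midpoint of $I$, and let $B$ be the Blaschke product with zeros
$z_I:=(1-|I|)e^{2\pi ix_I}$. It is holomorphic across $\{w>0\}$. For $x\in I$ and
$y\in\TT$,
\begin{equation}\label{E:Poisson}
P_{z_I}(y)\le\frac{C|I|}{(|I|+|x-y|)^2}\le\frac{C|I|}{(\rho(y)+|x-y|)^2}.
\end{equation}
Hence, where $w(y)>0$,
$$
|B'(e^{2\pi iy})|=\sum_IP_{z_I}(y)\le C\int_\TT\frac{dx}{(\rho(y)+|x-y|)^2}\le\frac C{\rho(y)}.
$$
It follows that
$$
w(y)|B(x)-B(y)|\le C\rho(y)^s\min\{1,|x-y|/\rho(y)\}.
$$
The right-hand side is at most $C|x-y|^s$. Together with \eqref{E:kernel}, this proves the
first assertion. The same bounds hold for every subproduct of $B$. So, if $B_k$ are the
partial products of $B$, then the functions $B_k\overline Bw$ are bounded in $W^s$.
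They belong to $[\overline Bw]_\NN$ and tend to $w$ in $L^2$, which proves the second
assertion.

For the third, put $g:=pBw$. Since $s\le1/2$, \eqref{E:Poisson} gives
$|I|^{-2s}P_{z_I}(y)\le C|x-y|^{-1-2s}$ for $x\in I$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_I|I|^{-2s}\int_I|g-P[g](z_I)|^2
&\le\sum_I|I|^{-2s}\int_I\int_\TT|g(x)-g(y)|^2P_{z_I}(y)\,dy\,dx\\
&\le C\cE_s(g).
\end{align*}
As $pB$ vanishes at $z_I$, we have $P[g](z_I)=\int pB\,(w-w(x_I))P_{z_I}$, and so
$$
|P[g](z_I)|^2\le\epsilon^2\int_\TT|p|^2|y-x_I|^2P_{z_I}(y)\,dy\le C\epsilon^2|I|\,\|p\|_{L^2}^2.
$$
Finally, $w\ge|I|^s$ on $I$, and the arcs $I$ cover almost all of $\TT$. Therefore
$$
\|p\|_{L^2}^2\le\sum_I|I|^{-2s}\int_I|g|^2\le C\cE_s(g)+C\epsilon^2\|p\|_{L^2}^2,
$$
and it suffices to choose $\epsilon$ with $C\epsilon^2\le1/2$.
\end{proof}

\section{Completion of the proofs}\label{S:completion}

We use the following standard test (compare \cite{AEKR}).

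\begin{lem}\label{L:test}
Let $f\in W^s\cap L^\infty$. If $|p(0)|\le C\|pf\|_s$ for all polynomials $p$, then $f$ is
$1$-invariant. If there are $p_k\in H^\infty\cap W^s$ with $\sup_k\|p_kf\|_s<\infty$ and
$|p_k(0)|\to\infty$, then $f$ is $2$-invariant.
\end{lem}

\begin{proof}
The shift is invertible on $W^s$, so $f$ is $2$-invariant if and only if
$f\in\zeta[f]_\NN$. This gives the first statement. If $p\in H^\infty\cap W^s$, then the
products of $f$ with the Fej\'er means of $p$ are bounded in $W^s$ and converge to $pf$ in
$L^2$. Hence $(p-p(0))f\in\zeta[f]_\NN$. In the second statement, therefore, the functions
$f-p_kf/p_k(0)$ belong to $\zeta[f]_\NN$, and they converge to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cap} for continuous $f$]
A probability measure of finite energy on $Z(f)$ defines a non-zero continuous functional
annihilating $[f]_\ZZ$. Conversely, a compact set of capacity zero supports no non-zero
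distribution of finite energy \cite[Chapter~III]{KS}. So, if $Z(f)$ has capacity zero, then
the smooth functions $g$ vanishing near $Z(f)$ are dense in $W^s$. For such $g$ we have
$g/f\in W^s\cap L^\infty$, and taking Fej\'er means of $g/f$ shows that $g\in[f]_\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For (ii), choose $\eta$ with $\delta(f)<\eta<s/(n+1)$, and apply Theorem~\ref{T:lower} and
Lemma~\ref{L:test}.

For (i), we may assume that $|f|\le1$. If $f=0$ a.e.\ on an arc $I$ of some partition, then
we apply Theorem~\ref{T:upper} with $c_I\to\infty$ and the other constants fixed, and
conclude by Lemma~\ref{L:test}. So suppose that all the means $\av{|f|}{I}$ are positive.
Choose $\eta$ with $s/(n-1)<\eta<\delta(f)$, and write
$$
L(\cP):=\sum_{I\in\cP}|I|\log\bigl(1/\av{|f|}{I}\bigr).
$$
Since $\Lambda_\eta(f)=-\infty$, there are partitions $\cP_k$ such that
$L_k:=L(\cP_k)\to\infty$ and $\kappa(\cP_k)\le L_k/\eta$. Apply Theorem~\ref{T:upper} to
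$\cP_k$ with
$$
c_I:=|I|^s\av{|f|}{I}^{1-n}.
$$
The resulting functions $p_k$ satisfy
$$
\|p_kf^n\|_s^2\le C\sum_{I\in\cP_k}|I|^{2s}\|f\|_I^2\le C\|f\|_s^2
$$
and, by \eqref{E:p0},
$$
\log|p_k(0)|\ge(n-1-s/\eta)L_k-C\log(2+CL_k)\to\infty.
$$
By Lemma~\ref{L:test}, $f^n$ is $2$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:regular}]
Only the sufficiency of \eqref{E:Szego} is in question. In cases (a) and (b), put $g:=f$
and $n:=1$. In case (c), put $n:=2$; here it is enough to treat $s=1/2$, since
$\cD(\TT)$ embeds continuously in $W^s$. In all cases $f=g^n$, the function $w:=|g|$ is
continuous, and we may assume that $w\le1$.

Call an arc $I$ \emph{good} if $|I|\le\sup_Iw\le2\inf_Iw$. Starting from the two dyadic
half-circles, bisect arcs until they are good or have length $2^{-k}$. This produces a
partition $\cP_k$. For $x\in I\in\cP_k$ we have $|I|\le\max\{2w(x),2^{-k}\}$, so
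\eqref{E:Szego} implies that $\kappa(\cP_k)\to\infty$. We apply Theorem~\ref{T:upper} to
$g$ with $c_I:=|I|^{-\epsilon}$, where $\epsilon>0$. By \eqref{E:p0}, $|p_k(0)|\to\infty$.
In view of Lemma~\ref{L:test}, it remains to bound $\|p_kg^n\|_s$ for some $\epsilon$.

For a dyadic arc $J$, put $\omega_J:=|J|+\osc_Jw$. If $J$ is the parent of an arc
$I\in\cP_k$, then either $J=\TT$ or $J$ is not good, and in both cases
$\sup_Iw\le2\omega_J$. Hence \eqref{E:upper} gives
$\|p_kg^n\|_s^2\le C\sum_{j\ge0}2^{2\epsilon j}b_j$, where
$$
b_j:=\sum_{|J|=2^{-j}}\omega_J^{2n-2}\bigl(|J|^{1-2s}\omega_J^2+\cE_s(g,J)\bigr).
$$
It thus suffices to show that $b_j$ decays geometrically.

In case (a), each term is at most $C|J|^{1+2\beta-2s}$, so $b_j\le C2^{-2j(\beta-s)}$.

In case (b), we have $\cE_s(g,J)\le|J|^{2(t-s)}\cE_t(g,J)$, and the Sobolev embedding
theorem gives $(\osc_Jw)^2\le C|J|^{2t-1}\cE_t(g,J)$. Therefore $b_j\le C2^{-2j(t-s)}$.

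In case (c), the means of $w$ over a subarc of $J$ and over one of its halves differ by at
most $C\cE_{1/2}(g,J)^{1/2}$. After at most $1+j/\beta$ bisections of $J$, we reach arcs on
which $w$ oscillates by at most $C2^{-j}$. Consequently
$$
\omega_J\le C2^{-j}+C(1+j)\,\cE_{1/2}(g,J)^{1/2},
$$
and so $\sum_{|J|=2^{-j}}\omega_J^2\le C(1+j)^2$. Since also $\omega_J\le C2^{-j\beta}$,
we obtain $b_j\le C(1+j)^22^{-2j\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:examples}]
For (i), take $d=0$ in Proposition~\ref{P:wells} and apply Theorem~\ref{T:main}(ii).

For (ii), let $w(x):=\exp(-1/\sin^2\pi x)$. A point has capacity zero, so $w$ is cyclic by
Theorems~\ref{T:cap} and~\ref{T:regular}. The partitions consisting of $[0,2^{-N})$ and
the arcs $[2^{-j},2^{1-j})$, $1\le j\le N$, have bounded entropy, and they show that
$\delta(w)=\infty$. Let $B$ be given by Proposition~\ref{P:Blaschke}, and put
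$f:=\overline Bw$. Then $f$ is cyclic because $w\in[f]_\NN$, whereas $\overline f=Bw$ is
$1$-invariant by Lemma~\ref{L:test}.
\end{proof}

\end{document}
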